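\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dom}{dom}

\title[Standard Vectors for Twisted Araki-Woods Algebras]{Standard Vectors for Twisted Araki-Woods Algebras: A Short Proof and a Correction}
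\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Correa da Silva and Lechner states that, for a twist $T$ compatible with a standard subspace $H$, the Fock vacuum separates the twisted Araki-Woods algebra $\CL_T(H)$ if and only if $T$ is braided and crossing symmetric, and it determines the modular data in that case. We give a short proof of the ``if'' part, including the modular data and the commutant, without assuming compatibility.

The ``only if'' part is false as stated: we give a counterexample on a two-dimensional one-particle space. It becomes true when the modular operator of the algebra is required to extend that of $H$. We give a short proof of this corrected equivalence for arbitrary twists.
\end{abstract}

\maketitle

\section{Introduction}

The Bose, Fermi and full Fock spaces belong to a single family of Hilbert spaces $\CF_T(\Hil)$, indexed by an operator $T$ on $\Hil\ot\Hil$ called the twist \cite{BS94,JSW95}. The field operators over a standard subspace $H\subset\Hil$ generate a von Neumann algebra $\CL_T(H)$ on this space. Among these twisted Araki-Woods algebras are the $q$-Gaussian algebras \cite{BKS97}, the free Araki-Woods factors \cite{Shl97}, and wedge algebras of integrable quantum field theories.

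Modular theory applies to $\CL_T(H)$ as soon as the vacuum $\Om$ is separating. The main theorem of Correa da Silva and Lechner \cite[Thms.~3.12 and 3.22]{CL23} asserts that, if $T$ commutes with $\Delta_H^{it}\ot\Delta_H^{it}$, this happens exactly when $T$ is braided and crossing symmetric. They also compute the modular data $J,\Delta$ of $(\CL_T(H),\Om)$ and the commutant \cite[Prop.~3.25, Cor.~3.27]{CL23}.

The purpose of this article is to simplify the proof. The theorem cannot be proved exactly as printed, because \emph{its ``only if'' part is false}. We prove instead that for every twist
\begin{align}\label{eq:main}
T\text{ is braided and crossing symmetric}
\iff
\Om\text{ is separating and }\Delta_H\subset\Delta,
\end{align}
that $J$ and $\Delta$ are then the second quantizations of $J_H$ and $\Delta_H$, and that the commutant is the algebra $\CR_T(H')$ of right fields. This contains the ``if'' part of the original theorem at full strength, with unbounded fields and degenerate twists allowed. The additional condition $\Delta_H\subset\Delta$ is claimed to be automatic in \cite[Lemma~3.2]{CL23}, and that is where the error lies.

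After fixing notation in Section~\ref{sec:setting}, we prove these statements in Section~\ref{sec:proof}. Three observations replace the technical parts of \cite{CL23}.
\begin{itemize}
\item The modular data can be read off from Tomita's theorem before anything is known about $T$. No second quantization of unbounded operators is needed, and compatibility is a consequence.
\item The Yang-Baxter equation expresses that $J$ is antiunitary on the three-particle space. This replaces the analytic continuation of the fifteen terms of the six-point function.
\item Crossing symmetry is an intertwining relation for one-particle operators, and such relations can be multiplied. This replaces the basis expansion and analytic continuation of $n$-fold products of twists.
\end{itemize}
Beyond elementary operator theory, the proof uses Tomita's theorem, Nelson's analytic vector theorem and, once, the three lines theorem. It uses no result of \cite{CL23}.

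Several ingredients are not new. The right fields, their commutators with the left fields, and the extraction of crossing symmetry from the four-point function follow \cite{CL23}; the tracial case goes back to \cite{BS94}. The link between crossing symmetry and endomorphisms of standard subspaces was noticed in \cite[Remark~3.9]{CL23} and developed by Correa da Silva, Giorgetti and Lechner \cite{CGL24}. For compatible twists, Lemma~\ref{lem:crossing} is essentially in Yang's article \cite[Sect.~2.3]{Yan23}. It is an instance of a known lemma on standard subspaces, see \cite{AZ05} and \cite[Lemma~A.1]{BT15}. For a class of braided twists, Kumar and Wirth \cite{KW24} have computed the modular data in an operator-valued setting.

Section~\ref{sec:counter} contains the counterexample: compatible twists of arbitrarily small norm which are neither braided nor crossing symmetric, but have a separating vacuum. The underlying mechanism, namely that a conditionally free product can coincide with a free product, was found by Ricard \cite{Ric06}. We are not aware of an earlier application of it to the present question.

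\section{Twisted Fock spaces and field operators}\label{sec:setting}

\subsection{Twists}
Scalar products are linear in the second argument. For a bounded operator $T$ on $\Hil\ot\Hil$, let $T_j$ denote $T$ acting on the factors $j,j+1$ of a tensor power. Starting from $C_0=P_0=1$ and $R_0=0$, define on $\Hil^{\ot(n+1)}$
\begin{align}\label{eq:P}
C_n=T_1\cdots T_n,\qquad R_{n+1}=R_n\ot1+C_n,\qquad P_{n+1}=(1\ot P_n)R_{n+1}.
\end{align}
We assume throughout that $T$ is a \emph{twist}, that is, $\|T\|\le1$ and $P_n\geq0$ for all $n$. In particular, $T=P_2-1$ is selfadjoint.

Let $\Hil_n$ be the completion of $\Hil^{\ot n}/\ker P_n$ for the scalar product $\ip{[\Psi]}{[\Phi]}=\ip{\Psi}{P_n\Phi}$. The map $\Psi\mapsto[\Psi]$ is bounded with dense range. We have $\Hil_0=\mathbb C\Om$ and $\Hil_1=\Hil$, and we put
\[
\CF_T(\Hil)=\bigoplus_{n\ge0}\Hil_n,\qquad \CF_{\le n}=\bigoplus_{m\le n}\Hil_m,\qquad \D=\bigcup_n\CF_{\le n}.
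\]

Since $P_{n+1}^2=(1\ot P_n)R_{n+1}R_{n+1}^*(1\ot P_n)\le(n+1)^2(1\ot P_n)^2$, taking square roots gives $P_{n+1}\le(n+1)(1\ot P_n)$. Hence $a_L^*(\xi)[\Psi]=[\xi\ot\Psi]$ defines an operator $\Hil_n\to\Hil_{n+1}$ of norm at most $\sqrt{n+1}\,\|\xi\|$. By \eqref{eq:P}, its adjoint is
\[
a_L(\xi)[\Psi]=[\ell(\xi)R_{n+1}\Psi],\qquad\Psi\in\Hil^{\ot(n+1)},
\]
where $\ell(\xi)(\eta\ot\Phi)=\ip{\xi}{\eta}\Phi$. The norm bound shows that all vectors in $\D$ are entire analytic for the field $\phi_L(\xi)=a_L^*(\xi)+a_L(\xi)$. By Nelson's theorem the field is essentially selfadjoint on $\D$, and we denote its closure by the same symbol.

\subsection{Standard subspaces and their algebras}
Let $H\subset\Hil$ be a \emph{standard subspace}: a closed real subspace with $H\cap iH=\{0\}$ and $H+iH$ dense. Let $S_H=J_H\Delta_H^{1/2}$ be the closed antilinear involution on $H+iH$ that fixes $H$. Its adjoint $S_H^*=J_H\Delta_H^{-1/2}$ is the corresponding involution of
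\[
H'=\{k\in\Hil:\ip hk\in\mathbb R\text{ for all }h\in H\}.
\]
One has $J_HH=H'$, $\Delta_H^{it}H=H$ and $J_H\Delta_HJ_H=\Delta_H^{-1}$. We write $\CA$ for the space of vectors with compact spectral support for $\log\Delta_H$. It is invariant under $J_H$ and all complex powers of $\Delta_H$, and it is a core for $S_H$ and $S_H^*$.

The \emph{twisted Araki-Woods algebra} is
\[
\M=\CL_T(H)=\{e^{i\phi_L(h)}:h\in H\}''.
\]
For $h_1,h_2\in H$, put $\phi(h_1+ih_2)=\phi_L(h_1)+i\phi_L(h_2)$ on $\D$. These operators generate a unital $*$-algebra $\CP$. Let $\CP_0$ be the unital subalgebra generated by the $\phi(\xi)$ with $\xi\in\CA$. Clearly
\begin{align}\label{eq:top}
\phi(\xi_1)\cdots\phi(\xi_n)\Om\in[\xi_1\ot\cdots\ot\xi_n]+\CF_{\le n-1}.
\end{align}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[a)]
\item The vectors $\phi(\xi_1)\cdots\phi(\xi_m)\Om$ with $0\le m\le n$ and $\xi_j\in\CA$ are total in $\CF_{\le n}$, and $\CP_0\Om$ is a core for every $\phi_L(h)$.
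\item Let $A,B$ be selfadjoint operators with commuting unitary groups. If $(\Psi,\Phi)$ lies in the graph of $B$ and $\Psi,\Phi\in\dom A$, then $(A\Psi,A\Phi)$ lies in the graph of $B$.
\item $\Om$ is cyclic for $\M$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Totality follows from \eqref{eq:top} by induction. It implies the second claim, since $\D$ is a core and $\phi_L(h)$ is bounded on each $\CF_{\le n}$.

b) The graph is closed and contains $(e^{itA}\Psi,e^{itA}\Phi)$. Differentiate at $t=0$.

c) The same differentiation shows inductively that $\CP\Om\subset\overline{\M\Om}$. Now use a).
\end{proof}

If $\Om$ is also separating, let $S=J\Delta^{1/2}$ be the closure of $A\Om\mapsto A^*\Om$, $A\in\M$. We use the following facts from Tomita-Takesaki theory \cite[Sect.~2.5.2]{BR87}. The operator $J$ is an antiunitary involution, $J\Om=\Delta\Om=\Om$, the adjoint $S^*=JSJ$ maps $B\Om$ to $B^*\Om$ for $B\in\M'$, and
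\[
J\M J=\M',\qquad\Delta^{it}\M\Delta^{-it}=\M.
\]
Every $h\in H$ is the limit as $t\to0$ of the $S$-fixed vectors $t^{-1}\sin(t\phi_L(h))\Om$. Therefore
\begin{align}\label{eq:SH}
S_H\subset S.
\end{align}

\section{Standard vectors and modular data}\label{sec:proof}

The properties of $T$ that we study are those of \cite[Defs.~3.1 and 3.3]{CL23}.

\begin{definition}\label{def:crossing}
A twist $T$ is \emph{braided} if $T_1T_2T_1=T_2T_1T_2$. It is \emph{compatible} with $H$ if it commutes with $\Delta_H^{it}\ot\Delta_H^{it}$ for all $t\in\mathbb R$. It is \emph{crossing symmetric} if, for all $\xi,\eta,\psi,\chi\in\Hil$, the function
\[
f(t)=\ip{\xi\ot\psi}{(\Delta_H^{it}\ot1)T(1\ot\Delta_H^{-it})(\chi\ot\eta)}
\]
has a bounded continuous extension to the strip $0\le\operatorname{Im}t\le\frac12$, analytic in the interior, with
\begin{align}\label{eq:boundary}
f(t+\tfrac i2)=\ip{\psi\ot J_H\eta}{(1\ot\Delta_H^{it})T(\Delta_H^{-it}\ot1)(J_H\xi\ot\chi)},\qquad t\in\mathbb R.
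\end{align}
\end{definition}

\subsection{Crossing symmetry as an intertwining relation}
For $\psi,\chi\in\Hil$, define an operator $V_{\psi,\chi}$ on $\Hil$, of norm at most $\|\psi\|\|\chi\|$, by
\[
\ip{\xi}{V_{\psi,\chi}\eta}=\ip{\xi\ot\psi}{T(\chi\ot\eta)}.
\]

\begin{lemma}\label{lem:crossing}
The following are equivalent.
\begin{enumerate}[a)]
\item $T$ is crossing symmetric.
\item $\ip{h}{V_{\psi,\chi}k}=\ip{V_{\chi,\psi}k}{h}$ for all $h\in H$, $k\in H'$ and $\psi,\chi\in\Hil$.
\item $V_{\chi,\psi}S_H^*\subset S_H^*V_{\psi,\chi}$ for all $\psi,\chi\in\Hil$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $A=V_{\psi,\chi}$ and $B=V_{\chi,\psi}$. By sesquilinearity, b) is equivalent to
\begin{align}\label{eq:alg}
\ip{S_H\xi}{AS_H^*\eta}=\ip{B\eta}{\xi},\qquad\xi\in\dom S_H,\quad\eta\in\dom S_H^*.
\end{align}
This says that $S_H^*AS_H^*\eta$ is defined and equals $B\eta$. As $S_H^*$ is an involution, that is c). Since $\CA$ is a core, it suffices to know \eqref{eq:alg} for $\xi,\eta\in\CA$.

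Now $f(t)=\ip{\Delta_H^{-it}\xi}{A\Delta_H^{-it}\eta}$. With $\xi_t=\Delta_H^{-it}J_H\xi$ and $\eta_t=\Delta_H^{-it}J_H\eta$, the right side of \eqref{eq:boundary} is $\ip{B\eta_t}{\xi_t}$, because $T=T^*$. For $\xi,\eta\in\CA$, the function $f$ is entire and bounded on the strip, and
\[
f(t+\tfrac i2)=\ip{\Delta_H^{-it-1/2}\xi}{A\Delta_H^{-it+1/2}\eta}=\ip{S_H\xi_t}{AS_H^*\eta_t}.
\]
Thus \eqref{eq:boundary} for all $\xi,\eta\in\CA$ is equivalent to \eqref{eq:alg}. When it holds, $|f|\le\|\xi\|\|\eta\|\|\psi\|\|\chi\|$ on both boundary lines, hence on the whole strip by the three lines theorem. Crossing symmetry then extends to all $\xi,\eta\in\Hil$ by uniform approximation.
\end{proof}

\subsection{Modular data and necessary conditions}

\begin{theorem}\label{thm:necessary}
Suppose that $\Om$ is separating for $\CL_T(H)$ and that $\Delta_H\subset\Delta$.
\begin{enumerate}[a)]
\item For all $\xi_1,\dots,\xi_n\in\Hil$ and $t\in\mathbb R$,
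\begin{equation}\label{eq:modular}
\begin{aligned}
J[\xi_1\ot\cdots\ot\xi_n]&=[J_H\xi_n\ot\cdots\ot J_H\xi_1],\\
\Delta^{it}[\xi_1\ot\cdots\ot\xi_n]&=[\Delta_H^{it}\xi_1\ot\cdots\ot\Delta_H^{it}\xi_n].
\end{aligned}
\end{equation}
\item $T$ is compatible with $H$, braided, and crossing symmetric.
\end{enumerate}
\end{theorem}
\begin{proof}
a) Since $\Delta_H$ is selfadjoint in $\Hil$, the resolvents of $\Delta$ restrict to those of $\Delta_H$. So $\Delta^{it}$ and $\Delta^{1/2}$ extend $\Delta_H^{it}$ and $\Delta_H^{1/2}$. By \eqref{eq:SH}, $J$ then extends $J_H$.

For $k\in H'$, the selfadjoint operator $Y(k)=J\phi_L(J_Hk)J$ has its unitary group in $\M'$, and $Y(k)\Om=k$. Repeated use of Lemma~\ref{lem:basic}~b) shows that $\CP\Om\subset\dom Y(k)$ and
\begin{align}\label{eq:Y}
Y(k)Q\Om=Qk,\qquad Q\in\CP.
\end{align}
Extend $Y$ complex linearly to $H'+iH'$. For $\xi\in\CA$, \eqref{eq:Y} reads $Y(\xi)Q\Om=Q\phi(\xi)\Om$, so $Y(\xi)$ multiplies from the right. Also, $J\phi(\xi)=Y(J_H\xi)J$ on $\D$ by definition. Hence, for $\xi_j\in\CA$,
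\begin{equation}\label{eq:Jpoly}
\begin{aligned}
J\phi(\xi_1)\cdots\phi(\xi_n)\Om&=Y(J_H\xi_1)\cdots Y(J_H\xi_n)\Om\\
&=\phi(J_H\xi_n)\cdots\phi(J_H\xi_1)\Om.
\end{aligned}
\end{equation}

Next let $h\in H$ and $g=\Delta_H^{it}h$. The selfadjoint operator $X=\Delta^{it}\phi_L(h)\Delta^{-it}$ has its unitary group in $\M$. Its graph contains $(Q\Om,\phi(g)Q\Om)$ for $Q=1$. If it contains this pair for some $Q\in\CP$, then it contains $(Qk,\phi(g)Qk)$ for all $k\in H'$, by Lemma~\ref{lem:basic}~b) with $A=Y(k)$. By linearity, it then contains the pair belonging to $Q\phi(\xi)$ for each $\xi\in\CA$. So the selfadjoint operators $X$ and $\phi_L(g)$ agree on $\CP_0\Om$, a core for the latter, and are equal. This gives
\begin{align}\label{eq:Dpoly}
\Delta^{it}\phi(\xi_1)\cdots\phi(\xi_n)\Om=\phi(\Delta_H^{it}\xi_1)\cdots\phi(\Delta_H^{it}\xi_n)\Om.
\end{align}

By \eqref{eq:Jpoly}, \eqref{eq:Dpoly} and Lemma~\ref{lem:basic}~a), $J$ and $\Delta^{it}$ map each $\CF_{\le n}$ onto itself. Being (anti)unitary, they also preserve $\Hil_n=\CF_{\le n}\ominus\CF_{\le n-1}$. By \eqref{eq:top}, the $n$-particle components of \eqref{eq:Jpoly} and \eqref{eq:Dpoly} are therefore the equations \eqref{eq:modular} for $\xi_j\in\CA$. The general case follows by continuity.

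b) Unitarity of $\Delta^{it}$ on $\Hil_2$ means that $\Delta_H^{it}\ot\Delta_H^{it}$ commutes with $P_2=1+T$. So $T$ is compatible.

Let $\Theta_n$ be the antiunitary involution $\xi_1\ot\cdots\ot\xi_n\mapsto J_H\xi_n\ot\cdots\ot J_H\xi_1$ of $\Hil^{\ot n}$. Antiunitarity of $J$ on $\Hil_n$ means that $\Theta_nP_n\Theta_n=P_n$. For $n=2$ we get $\Theta_2T\Theta_2=T$, so conjugation by $\Theta_3$ exchanges $T_1$ and $T_2$. This conjugation fixes
\[
P_3=(1+T_1+T_2+T_1T_2+T_2T_1)+T_2T_1T_2,
\]
and it fixes the sum in brackets. Hence $T_2T_1T_2=T_1T_2T_1$.

Finally, let $u,h,v\in H$, $k\in H'$ and $Q=\phi(u)\phi(h)\phi(v)$. The one-particle component of $Q\Om$ is $\ip hv u+\ip uh v+\ell(u)T(h\ot v)$, and that of $Q^*\Om$ is obtained by exchanging $u$ and $v$. As $\ip ku$ and $\ip kv$ are real,
\begin{align*}
\ip{k}{Q\Om}&=\ip hv\ip ku+\ip uh\ip kv+\ip{u\ot k}{T(h\ot v)},\\
\ip{Q^*\Om}{k}&=\ip hv\ip ku+\ip uh\ip kv+\ip{h\ot u}{T(v\ot k)}.
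\end{align*}
By \eqref{eq:Y} and symmetry of $Y(k)$, both left sides equal $\ip{\Om}{Y(k)Q\Om}$. So the last terms agree, that is, $\ip{V_{v,u}k}{h}=\ip{h}{V_{u,v}k}$. This extends to all $u,v\in\Hil$ by sesquilinearity and continuity, and Lemma~\ref{lem:crossing} gives crossing symmetry.
\end{proof}

\subsection{Right fields and sufficient conditions}
For the converse we need fields acting from the right. Put $\tilde R_0=0$ and $\tilde R_{n+1}=1\ot\tilde R_n+C_n^*$.

\begin{lemma}\label{lem:right}
If $T$ is braided, then $P_{n+1}=(P_n\ot1)\tilde R_{n+1}$ for all $n\ge0$.
\end{lemma}
\begin{proof}
The braid relation gives $C_nT_j=T_{j+1}C_n$ for $j<n$. Hence $C_n(P_n\ot1)=(1\ot P_n)C_n$. The claim is trivial for $n=0$. For $n\geq1$, selfadjointness of the $P_m$ and induction give
\begin{align*}
P_{n+1}&=(R_n^*\ot1+C_n^*)(1\ot P_n)\\
&=(R_n^*\ot1)(1\ot P_{n-1}\ot1)(1\ot\tilde R_n)+(P_n\ot1)C_n^*\\
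&=(P_n\ot1)(1\ot\tilde R_n+C_n^*).\qedhere
\end{align*}
\end{proof}

This is the mirror image of \eqref{eq:P}. For braided $T$, all of Section~\ref{sec:setting} therefore holds with left and right exchanged. With $r(\xi)(\Phi\ot\eta)=\ip\xi\eta\Phi$, we obtain operators
\[
a_R^*(\xi)[\Psi]=[\Psi\ot\xi],\qquad a_R(\xi)[\Psi]=[r(\xi)\tilde R_n\Psi],\qquad\Psi\in\Hil^{\ot n},
\]
and selfadjoint fields $\phi_R(\xi)$. The vacuum is cyclic for $\CR_T(H')=\{e^{i\phi_R(k)}:k\in H'\}''$.

\begin{theorem}\label{thm:sufficient}
Let $T$ be braided and crossing symmetric. Then $\CR_T(H')\subset\CL_T(H)'$, the vector $\Om$ is separating for $\CL_T(H)$, and $\Delta_H\subset\Delta$.
\end{theorem}
\begin{proof}
Let $h\in H$ and $k\in H'$. Define a bounded operator on $\Hil^{\ot n}$ by $Z\Psi=\ell(h)C_n(\Psi\ot k)$. Its adjoint is $Z^*\Psi=r(k)C_n^*(h\ot\Psi)$. The operators $a_L^*(h)$ and $a_R^*(k)$ commute, hence so do their adjoints. The recursions for $R_{n+1}$ and $\tilde R_{n+1}$ give the two mixed commutators, and we find
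\begin{align}\label{eq:comm}
\big(\phi_L(h)\phi_R(k)-\phi_R(k)\phi_L(h)\big)[\Psi]=[(Z-Z^*)\Psi].
\end{align}

We claim that $Z=Z^*$. For $\Psi=\psi_1\ot\cdots\ot\psi_n$ and $\Phi=\chi_1\ot\cdots\ot\chi_n$, put
\[
A=V_{\psi_1,\chi_1}\cdots V_{\psi_n,\chi_n},\qquad B=V_{\chi_1,\psi_1}\cdots V_{\chi_n,\psi_n},
\]
with $A=B=1$ if $n=0$. Since $r(\psi)T(\chi\ot\eta)=V_{\psi,\chi}\eta$, contracting the tensor factors one at a time from the right gives
\[
\ip{\Psi}{Z\Phi}=\ip{h\ot\Psi}{T_1\cdots T_n(\Phi\ot k)}=\ip{h}{Ak}.
\]
Likewise $\ip{Z\Psi}{\Phi}=\ip{Bk}{h}$. Multiplying the relations of Lemma~\ref{lem:crossing}~c) yields $BS_H^*\subset S_H^*A$. Therefore
\[
\ip{h}{Ak}=\ip{S_Hh}{Ak}=\ip{S_H^*Ak}{h}=\ip{Bk}{h},
\]
which proves the claim.

By \eqref{eq:comm} and continuity on each $\Hil_n$, the two fields commute on $\D$. Expanding the exponentials on the entire vectors $\Psi,\Phi\in\D$, we get
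\[
\ip{e^{-i\phi_L(h)}\Psi}{e^{i\phi_R(k)}\Phi}=\ip{e^{-i\phi_R(k)}\Psi}{e^{i\phi_L(h)}\Phi}.
\]
So $\CR_T(H')\subset\M'$. Thus $\Om$ is cyclic for $\M'$ and separating for $\M$. The argument for \eqref{eq:SH}, applied to $\phi_R(k)$ and $\M'$, gives $S_H^*\subset S^*$. Hence $\Delta_H=S_H^*S_H\subset S^*S=\Delta$.
\end{proof}

The two theorems together give the main result.

\begin{corollary}\label{cor:main}
For any twist $T$ and any standard subspace $H$, the following are equivalent.
\begin{enumerate}[a)]
\item $T$ is braided and crossing symmetric.
\item $\Om$ is cyclic and separating for $\CL_T(H)$, and $\Delta_H\subset\Delta$.
\end{enumerate}
In this case $T$ is compatible with $H$, the modular data are given by \eqref{eq:modular}, and
\[
\CL_T(H)'=\CR_T(H').
\]
\end{corollary}
\begin{proof}
Only the last equation remains to be shown. By \eqref{eq:modular}, $Ja_L^*(h)J=a_R^*(J_Hh)$. Hence $J\phi_L(h)J=\phi_R(J_Hh)$, and $\M'=J\M J=\CR_T(H')$.
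\end{proof}

\begin{remark}
The description of $S$ in \cite[Prop.~3.25]{CL23} follows too. By \eqref{eq:modular}, the vectors $[\xi_1\ot\cdots\ot\xi_n]$ with $\xi_j\in H+iH$ span a dense $\Delta^{it}$-invariant subspace of $\dom\Delta^{1/2}$, on which $\Delta^{1/2}$ acts factor by factor. This subspace is therefore a core for $S$, and $S[\xi_1\ot\cdots\ot\xi_n]=[S_H\xi_n\ot\cdots\ot S_H\xi_1]$.
\end{remark}

\section{A separating vacuum without braiding or crossing symmetry}\label{sec:counter}

We now show that compatibility cannot replace the condition $\Delta_H\subset\Delta$. We need one classical fact, due to Szeg\H{o}; see \cite[Thm.~1.10]{BKS97}. For $0\le q<1$, put $[m]_q=1+q+\dots+q^{m-1}$. The monic polynomials with recursion $xp_m=p_{m+1}+[m]_q\,p_{m-1}$ are orthogonal with respect to a probability measure on
\[
I_q=\big[-2/\sqrt{1-q},\,2/\sqrt{1-q}\,\big]
\]
which has a density that is strictly positive in the interior. Consequently, the Jacobi matrix $G_q$ with zero diagonal and off-diagonal entries $\sqrt{[m]_q}$, $m\geq1$, is unitarily equivalent to multiplication by $x$ on $L^2(I_q,dx)$. In particular,
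\begin{align}\label{eq:jacobi}
G_q\text{ is unitarily equivalent to }(1-q)^{-1/2}G_0.
\end{align}

\begin{proposition}\label{prop:counter}
Let $H=\mathbb R^2\subset\mathbb C^2=\Hil$, and let $E_1,E_2$ be the projections onto the standard basis vectors $e_1,e_2$. For $0<q\le\frac12$,
\[
T=q\,E_1\ot E_1+\frac{q}{1-q}\,E_1\ot E_2
\]
is a twist compatible with $H$. It is neither braided nor crossing symmetric, but $\Om$ is cyclic and separating for $\CL_T(H)$.
\end{proposition}
\begin{proof}
Put $q'=q/(1-q)$, so that $q<q'=\|T\|\le1$. For a word $w=w_1\cdots w_n$ in the letters $1,2$, write $e_w=e_{w_1}\ot\cdots\ot e_{w_n}$. Then $R_ne_w=c(w)e_w$, where, for $m\geq1$ and any word $u$,
\begin{align}\label{eq:c}
c(2u)=1,\qquad c(1^m)=[m]_q,\qquad c(1^m2u)=[m]_q+q^{m-1}q'=\frac1{1-q}.
\end{align}
So each $P_n$ is diagonal with strictly positive entries, and $T$ is a twist. It is compatible because $\Delta_H=1$.

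On $e_{112}$, the operators $T_1T_2T_1$ and $T_2T_1T_2$ have the distinct eigenvalues $q^2q'$ and $q(q')^2$. So $T$ is not braided. The functions in Definition~\ref{def:crossing} are constant here, so crossing symmetry would require $\ip{e_{12}}{Te_{12}}=\ip{e_{22}}{Te_{11}}$. These numbers are $q'$ and $0$.

To prove that $\Om$ is separating, we show that $\CL_T(H)$ is unitarily equivalent to the algebra $\CL_0(H)$ of the zero twist. Identify $\CF_T(\Hil)$ with the full Fock space $\CF_0(\Hil)$ by sending $[e_w]/\|[e_w]\|$ to $e_w$. Since $\|[e_{jw}]\|^2=c(jw)\|[e_w]\|^2$, the twisted creation operator of $e_j$ becomes $e_w\mapsto\sqrt{c(jw)}\,e_{jw}$. Let $X_j$ be the twisted field of $e_j$. Let $s_j=L_j+L_j^*$ be the untwisted one, where $L_je_w=e_{jw}$.

The closed span $\CK$ of the $e_{1^m}$, $m\geq0$, reduces $X_1$ and $L_1$. With $\sigma=(1-q)^{-1/2}$, equation \eqref{eq:c} gives
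\[
X_2=s_2,\qquad X_1|_{\CK^\perp}=\sigma s_1|_{\CK^\perp},\qquad X_1|_\CK=G_q,\qquad s_1|_\CK=G_0.
\]
By \eqref{eq:jacobi}, there is a unitary $U$ on $\CK$ with $UG_qU^*=\sigma G_0$. Every word is uniquely of the form $u1^m$, where $u$ is empty or ends in $2$. So $\CF_0(\Hil)=\bigoplus_ue_u\ot\CK$, with the sum over these $u$, and
\[
W(e_u\ot\kappa)=e_u\ot U\kappa,\qquad\kappa\in\CK,
\]
defines a unitary. The operator $L_2$ only changes the prefix $u$, and so does $L_1$ when $u$ is not empty. Hence $W$ commutes with $s_2$, and it commutes with $s_1$ on $\CK^\perp$. On $\CK$ it equals $U$. Therefore
\[
WX_1W^*=\sigma s_1,\qquad WX_2W^*=s_2,\qquad W\CL_T(H)W^*=\CL_0(H).
\]

It remains to see that $W\Om=U\Om\in\CK$ separates $\CL_0(H)$. Since $\Om$ is cyclic in $\CK$ for $G_q$, the vector $U\Om$ is cyclic in $\CK$ for $G_0$. The untwisted \emph{right} field of $e_1$ also restricts to $G_0$ on $\CK$. So the closure of $\CR_0(H)U\Om$ contains $\Om$, and is thus all of $\CF_0(\Hil)$. As $H'=H$, Theorem~\ref{thm:sufficient} for the zero twist gives $\CR_0(H)\subset\CL_0(H)'$. Hence $U\Om$ is cyclic for $\CL_0(H)'$ and separating for $\CL_0(H)$.
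\end{proof}

\begin{remark}
This contradicts both parts of \cite[Thm.~3.12]{CL23}. By Theorem~\ref{thm:necessary}, it also contradicts \cite[Lemma~3.2]{CL23}, which claims $\Delta_H\subset\Delta$ whenever $T$ is compatible and $\Om$ is separating. The proof of that lemma compares matrix elements of $\Delta$ and $\Delta_H$ between one-particle vectors. This determines only the compression of $\Delta$ to $\Hil$. The invariance of $\Hil$ under the modular data is used there without proof.
\end{remark}

For compatible twists, this invariance is all that is missing from the original statement.

\begin{proposition}
A twist compatible with $H$ is braided and crossing symmetric if and only if $\Om$ is separating for $\CL_T(H)$ and $J\Hil=\Hil$.
\end{proposition}
\begin{proof}
Corollary~\ref{cor:main} gives ``only if''. For the converse, compatibility provides unitaries $\Gamma_t[\Psi]=[(\Delta_H^{it})^{\ot n}\Psi]$ that fix $\Om$ and satisfy $\Gamma_t\phi_L(h)\Gamma_t^*=\phi_L(\Delta_H^{it}h)$. They normalize $\M$, so they commute with $S$ and $J$. Hence $JH$ is a total subset of $\Hil$ that is invariant under $\Delta_H^{it}$.

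By \eqref{eq:SH}, each $k\in JH$ is fixed by $S^*=JSJ$. It lies in $H'$, since $\ip hk=\ip{Sh}{k}=\ip{S^*k}{h}=\ip kh$ for $h\in H$. So $S^*$ and $S_H^*$ agree on $JH+iJH$. This is a dense $\Delta_H^{it}$-invariant subspace of $\dom\Delta_H^{-1/2}$, hence a core for $S_H^*$. Thus $S_H^*\subset S^*$ and $\Delta_H\subset\Delta$, and Corollary~\ref{cor:main} applies.
\end{proof}

\end{document}
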